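\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\row}{\operatorname{row}}

\title{A short proof of Sauermann's lower bound\\ for algebraically defined graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sauermann proved that a class of graphs defined by polynomial sign conditions on pairs of points in $\R^d$ has at least $n^{(1-o(1))dn}$ members on $n$ labeled vertices, provided any two points can be told apart by a third. We give a proof of a little over a page, based on Brouwer's fixed point theorem and the computation of one expectation. It uses no algebraic geometry and no derivatives, and it applies to every open parameter set. With a further short argument we improve the bound, under the original hypotheses, to $(cn)^{dn}$. This is optimal up to the constant $c$.
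\end{abstract}

\section{Introduction}

Fix a finite set $\Lambda$, an integer $d\ge1$, polynomials $P_1,\dots,P_k\in\R[x_1,\dots,x_d,y_1,\dots,y_d]$, a function $\varphi:\{+,-,0\}^k\to\Lambda$, and a non-empty open set $U\subseteq\R^d$. For $a,b\in U$ put
\[
\Phi(a,b)=\varphi\bigl(\sgn P_1(a,b),\dots,\sgn P_k(a,b)\bigr),
\]
and call the pair $(a,b)$ \emph{generic} if $P_s(a,b)\ne0$ for all $s$.

An edge-labeling of the complete graph on $\{1,\dots,n\}$ is \emph{strongly represented} by $a_1,\dots,a_n\in U$ if, for all $i<j$, the pair $(a_i,a_j)$ is generic and the edge $ij$ has label $\Phi(a_i,a_j)$. Let $N(n)$ be the number of labelings that have a strong representation. This framework covers intersection graphs of disks, balls and segments, as well as many containment orders.

A point $b\in U$ \emph{separates} $a,a'\in U$ if $(a,b)$ and $(a',b)$ are generic and $\Phi(a,b)\ne\Phi(a',b)$. The basic hypothesis is:
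\begin{equation}
\text{any two distinct points of $U$ are separated by some point of $U$.}\tag{H}
\end{equation}
Constants may depend on all the fixed data, but not on $n$.

\paragraph{Previous results.}
Warren's theorem \cite{War} gives $N(n)\le(Cn)^{dn}$ by an argument of Alon and Scheinerman \cite{AS}. This holds even if non-generic pairs are allowed; see \cite[Appendix A.1]{Sau}.

The main theorem of Sauermann \cite[Theorem 1.5]{Sau} states that
\[
N(n)\ge n^{(1-o(1))dn}
\]
if (H) holds and $U$ is semialgebraic, that is, defined by sign conditions on finitely many polynomials. Her argument yields $(cn/\log n)^{dn}$. Its main difficulty is to find a point where $d$ hypersurfaces $P_s(\cdot,b)=0$, across each of which the label changes, meet transversally. This takes irreducible factorizations, dimensions of fibers of real algebraic sets, transversality, the Milnor--Thom theorem and integral curves of vector fields. I know of no other proof of the general theorem.

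Other arguments exist for particular classes. McDiarmid and M\"uller \cite{MM} proved the sharper bound $(cn)^{dn}$ for unit disk graphs ($d=2$) and disk graphs ($d=3$). Fox and Shi gave constructions for segments and certain other curves, as described in \cite{Sau}. Vippathalla, Coon and Badiu \cite{VCB} showed that random geometric graphs on the $d$-dimensional unit torus, with fixed radius at most $1/4$, have entropy $(1+o(1))dn\log n$.

\paragraph{What is new.}
The main contribution is a short proof of Sauermann's theorem, given in full in Section~\ref{sec:main}. The proof does not need $U$ to be semialgebraic.

\begin{theorem}\label{thm:main}
If \textup{(H)} holds, then there is $c>0$ such that, for all large $n$,
\[
N(n)\ge(cn/\log n)^{dn}=n^{(1-o(1))dn}.
\]
\end{theorem}

We use two standard facts. The first is Brouwer's theorem that a continuous map from a cube to itself has a fixed point. The second is that the zero set of a non-zero real polynomial has Lebesgue measure zero.

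Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}, removes the logarithm under exactly Sauermann's hypotheses. To my knowledge the resulting bound is new in this generality.

\begin{theorem}\label{thm:sharp}
If \textup{(H)} holds and $U$ is semialgebraic, then there is $c>0$ such that $N(n)\ge(cn)^{dn}$ for all $n$. Hence $N(n)=n^{dn}e^{O(n)}$.
\end{theorem}

For example, with the encodings of \cite[Section 2]{Sau}, there are $n^{4n}e^{O(n)}$ labeled intersection graphs of $n$ segments in the plane, and $n^{3n}e^{O(n)}$ circle orders on $n$ labeled elements.

\paragraph{The idea and its sources.}
Take $m$ random test points, and define the distance between two points of $U$ as the expected number of tests that tell them apart. Opposite faces of a fixed cube are then at distance $\Omega(m)$. By Brouwer's theorem, the cube contains $\Omega(m^d)$ points that are at least as spread out as an integer grid. Two points at distance $t$ agree on every test with probability at most $e^{-t}$, which is summable over the grid. So the tests produce $\Omega(m^d)$ different patterns, and each of the other $n-m$ vertices can be given any of them.

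The distance is essentially the neighborhood distance studied by Lov\'asz and Szegedy \cite{LS}. Using distances to faces as coordinates is the idea behind Besicovitch's cube inequality \cite{Bes}; see Kinneberg \cite{Kin} for versions with pseudometrics. Distinguishing well-separated sets by a random sample goes back to Dudley \cite{Dud}. The final passage from patterns to labelings is as in \cite{Sau}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assume (H). Applying it to a point $a\in U$ and any $a'\ne a$ shows that no $P_s(a,\cdot)$ is the zero polynomial. From this and the continuity of the $P_s$ we get:
\begin{itemize}
\item[(G1)] For every $a\in U$, the pair $(a,b)$ is generic for almost every $b\in U$.
\item[(G2)] The generic pairs form an open set on which $\Phi$ is locally constant.
\end{itemize}

Throughout, $\|\cdot\|$ is the maximum norm. A \emph{cube} is a closed axis-parallel cube in $\R^d$ with positive side length. Write $F_i^-$ and $F_i^+$ for the faces on which the $i$-th coordinate is smallest and largest. An \emph{opposite pair} of the cube is an element of the compact set $\bigcup_i F_i^+\times F_i^-$. A \emph{pseudometric} satisfies the axioms of a metric, except that distinct points may have distance zero. Continuity always refers to the Euclidean topology.

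\begin{lemma}\label{lem:grid}
Let $\rho$ be a continuous pseudometric on a cube $Q$, and let $r\ge0$ be an integer such that $\rho\ge r$ on all opposite pairs. Then there are points $a_x\in Q$, for $x\in X=\{0,\dots,r\}^d$, with $\rho(a_x,a_y)\ge\|x-y\|$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
Define $f:Q\to\R^d$ by $f_i(a)=\min_{z\in F_i^-}\rho(a,z)$. Then $f_i=0$ on $F_i^-$ and $f_i\ge r$ on $F_i^+$. The triangle inequality gives $\|f(a)-f(a')\|\le\rho(a,a')$. So $f$ is continuous, and it suffices to find for each $x\in X$ a point $a_x$ with $f(a_x)=x$.

We use the standard Poincar\'e--Miranda argument. Let $\pi:\R^d\to Q$ be the Euclidean nearest-point map, which truncates each coordinate separately. By Brouwer's theorem there is $a\in Q$ with
\[
a=\pi\bigl(a+x-f(a)\bigr).
\]
If $f_i(a)>x_i$, this equation forces $a\in F_i^-$, so $f_i(a)=0\le x_i$. If $f_i(a)<x_i$, it forces $a\in F_i^+$, so $f_i(a)\ge r\ge x_i$. Both cases are contradictory, so $f(a)=x$.
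\end{proof}

Let $b_1,\dots,b_m$ be independent random points of $U$, each having a density. For $a,a'\in U$ define
\begin{equation}\label{eq:rho}
\row(a)=\bigl(\Phi(a,b_1),\dots,\Phi(a,b_m)\bigr),\qquad
\rho(a,a')=\sum_{\ell=1}^m\Pr\bigl[\Phi(a,b_\ell)\ne\Phi(a',b_\ell)\bigr].
\end{equation}
Thus $\rho$ is the expected Hamming distance between two rows, so it is a pseudometric.

It is also continuous. Indeed, let $a_t\to a$ in $U$. By (G1) and (G2), almost surely $\row(a_t)=\row(a)$ for all large $t$. Hence $\rho(a_t,a)\to0$ by bounded convergence. The triangle inequality now gives continuity on $U\times U$.

\begin{lemma}\label{lem:rows}
Suppose that $\rho\ge r$ on all opposite pairs of a cube $Q\subseteq U$, where $r\ge0$ is an integer. Then, for some outcome of $b_1,\dots,b_m$, there is a set $A\subseteq Q$ with
\[
|A|\ge\Bigl(\frac{r+1}{2d+1}\Bigr)^d
\]
such that the points of $A$ have distinct rows and all pairs $(a,b_\ell)$ with $a\in A$ are generic.
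\end{lemma}

\begin{proof}
Take the points $a_x$, $x\in X$, from Lemma~\ref{lem:grid}. They are not random, since $\rho$ depends only on the distributions of the $b_\ell$. By independence and the inequality $1-u\le e^{-u}$,
\[
\Pr[\row(a_x)=\row(a_y)]\le e^{-\rho(a_x,a_y)}\le e^{-\|x-y\|}\le\prod_{i=1}^d e^{-|x_i-y_i|/d}.
\]
Let $Z$ count the ordered pairs $(x,y)\in X^2$, including those with $x=y$, for which $\row(a_x)=\row(a_y)$. Then
\[
\E Z\le|X|\Bigl(\sum_{t\in\Z}e^{-|t|/d}\Bigr)^d
=|X|\Bigl(1+\frac{2}{e^{1/d}-1}\Bigr)^d\le|X|(2d+1)^d .
\]
With positive probability $Z\le\E Z$, and by (G1) all pairs $(a_x,b_\ell)$ are almost surely generic. Fix an outcome with both properties.

Suppose the points $a_x$ have $h$ distinct rows, with multiplicities $M_1,\dots,M_h$. By Cauchy--Schwarz, $|X|^2\le h\sum_i M_i^2=hZ$, so $h\ge|X|/(2d+1)^d$. Let $A$ consist of one point $a_x$ for each of these rows.
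\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a cube $Q\subseteq U$ and a random point $b\in U$ with everywhere positive density, such as a Gaussian conditioned to lie in $U$. The function $\Pr[\Phi(a,b)\ne\Phi(a',b)]$ is continuous, being the case $m=1$ of \eqref{eq:rho}. It is positive for $a\ne a'$, because by (H) and (G2) the points separating $a,a'$ form a non-empty open set. By compactness, it is at least some $\delta>0$ on all opposite pairs of $Q$.

Let $1\le m<n$, and apply Lemma~\ref{lem:rows} to $m$ independent copies of $b$, with $r=\lfloor\delta m\rfloor$. We obtain points $b_1,\dots,b_m$ and a set $A$ with $|A|\ge(\gamma m)^d$, where $\gamma=\delta/(2d+1)$.

For any $(a_1,\dots,a_{n-m})\in A^{n-m}$, consider the tuple $(a_1,\dots,a_{n-m},b_1,\dots,b_m)$. By (G1) and Fubini's theorem, almost every tuple in $U^n$ has all its pairs generic. So an arbitrarily small perturbation turns our tuple into a strong representation of some labeling. By (G2), a small enough perturbation preserves the labels between the first $n-m$ vertices and the last $m$. These labels are the rows of $a_1,\dots,a_{n-m}$, so different elements of $A^{n-m}$ give different labelings. Hence
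\[
N(n)\ge(\gamma m)^{d(n-m)}.
\]
Take $m=\lceil n/\log n\rceil$. Then $m\log m=O(n)$, so $\log N(n)\ge dn\log(n/\log n)-O(n)$.
\end{proof}

This completes the proof of Sauermann's theorem. Polynomials entered only through (G1) and (G2). So Theorem~\ref{thm:main} holds for all continuous functions $P_s:U\times U\to\R$ that satisfy (H) and (G1).

\section{Removing the logarithm}\label{sec:sharp}

The logarithm was lost because the $m$ test vertices contributed nothing to the count. To recover it, we give the tests their own tests, and so on. These may have to lie in new parts of $U$, so we must control how the constants deteriorate.

Assume (H), and that $U$ is semialgebraic. We use two textbook facts \cite[Sections 2.2 and 2.6]{BCR}:
\begin{itemize}
\item A set defined from semialgebraic sets by a first-order formula over $\R$ is semialgebraic (Tarski--Seidenberg).
\item If $g:[1,\infty)\to\R$ has a semialgebraic graph, then there is an integer $p\ge1$ with $g(R)<R^p$ for all large $R$.
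\end{itemize}
Say that a cube in $U$ \emph{separates} $a,a'$ if each of its points does.

\begin{lemma}\label{lem:cubes}
There are an integer $p\ge1$ and non-empty finite families $\cQ_0,\cQ_1,\dots$ of cubes in $U$, with $\log|\cQ_j|=O(p^j)$, such that every opposite pair of a cube in $\cQ_j$ is separated by some cube in $\cQ_{j+1}$.
\end{lemma}

\begin{proof}
For real $R\ge1$ let
\[
K_R=\{a\in\R^d:\ \|a\|\le R,\text{ and }\|a-z\|\ge1/R\text{ for all }z\in\R^d\setminus U\}.
\]
These are compact subsets of $U$ that increase with $R$, and every compact subset of $U$ lies in one of them. Say that $S\ge1$ \emph{suffices} for $R$ if any $a,a'\in K_R$ with $\|a-a'\|\ge1/R$ are separated by a cube of side $2/S$ contained in $K_S$. If $S$ suffices, then so does every larger number, by passing to subcubes.

Some $S$ does suffice. By (H) and (G2), each such pair $(a,a')$ has a neighborhood whose pairs are all separated by a single cube in $U$. By compactness, finitely many cubes serve for all the pairs. Take $S$ so large that these cubes lie in $K_S$ and have side at least $2/S$.

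Let $g(R)$ be the infimum of the numbers that suffice for $R$. This is a first-order definition, so $g$ has a semialgebraic graph. Hence there are integers $p\ge1$ and $R_0\ge2$ such that $R^p$ suffices for $R$ whenever $R\ge R_0$. Increase $R_0$ so that $K_{R_0}$ contains a cube of side $2/R_0$, and put $R_{j+1}=R_j^p$.

Let $\cQ_j$ consist of the cubes in $K_{R_j}$ that have side $1/R_j$ and vertices in $R_j^{-1}\Z^d$. Then $|\cQ_j|\le(2R_j^2)^d$ and $\log R_j=p^j\log R_0$, which gives the size bound. Every cube of side $2/R_j$ in $K_{R_j}$ contains a member of $\cQ_j$. In particular $\cQ_0$ is non-empty. Since $R_{j+1}$ suffices for $R_j$, the separation property also follows, and it implies that every $\cQ_j$ is non-empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $T=2p$ and $q_j=|\cQ_j|$. Split $\{1,\dots,n\}$, from left to right, into intervals $I_0,I_1,\dots$, possibly empty, of sizes $n_j=\lfloor n/T^j\rfloor-\lfloor n/T^{j+1}\rfloor$. Since $T\ge2$,
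\[
\lfloor n/T^{j+1}\rfloor\le n_j\le n/T^j .
\]
Assign to each vertex $v\in I_j$ a cube $Q_v\in\cQ_j$, using the cubes of $\cQ_j$ as evenly as possible. Then each cube of $\cQ_{j+1}$ is assigned to at least
\[
r_j=\Bigl\lfloor\frac{n}{T^{j+2}q_{j+1}}\Bigr\rfloor
\]
vertices of $I_{j+1}$.

Let $L_v$ count the labelings of the complete graph on $\{v,\dots,n\}$ that have a strong representation with $a_u\in Q_u$ for all $u\ge v$. Put $L_{n+1}=1$. We claim that
\begin{equation}\label{eq:step}
L_v\ge\Bigl(\frac{r_j+1}{2d+1}\Bigr)^dL_{v+1}\qquad\text{for }v\in I_j .
\end{equation}
Take a labeling counted by $L_{v+1}$, with such a representation $(a_u)_{u>v}$. By (G2), there is $\varepsilon>0$ such that moving each $a_u$ within $Q_u$ by less than $\varepsilon$ gives a strong representation of the same labeling. For $u>v$, choose $b_u$ independently and uniformly from $\{b\in Q_u:\|b-a_u\|<\varepsilon\}$, a set of positive volume.

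Every opposite pair of $Q_v$ is separated by $Q_u$ for at least $r_j$ vertices $u\in I_{j+1}$. Each such $u$ contributes $1$ to the sum in \eqref{eq:rho}. So Lemma~\ref{lem:rows} applies to the points $(b_u)_{u>v}$, with $Q=Q_v$ and $r=r_j$. Letting $a_v$ range over the resulting set $A$ gives $|A|$ different extensions of our labeling, all counted by $L_v$. This proves \eqref{eq:step}.

Now multiply \eqref{eq:step} over all $v$, and use $r_j+1\ge n/(T^{j+2}q_{j+1})$ and $\sum_j n_j=n$. We get
\[
\log N(n)\ge\log L_1\ge d\sum_{j\ge0}n_j\log\frac{r_j+1}{2d+1}
\ge dn\log n-dn\sum_{j\ge0}\frac{\log\bigl((2d+1)T^{j+2}q_{j+1}\bigr)}{T^j}.
\]
The last series does not depend on $n$. It converges because $\log q_{j+1}=O(p^j)$ and $T=2p$. Hence $N(n)\ge(cn)^{dn}$ for some $c>0$. The matching upper bound is the consequence of Warren's theorem quoted in the introduction.
\end{proof}

\begin{thebibliography}{10}

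\bibitem{AS} N. Alon and E. R. Scheinerman, Degrees of freedom versus dimension for containment orders, \emph{Order} 5 (1988), 11--16.

\bibitem{Bes} A. S. Besicovitch, On two problems of Loewner, \emph{J. London Math. Soc.} 27 (1952), 141--144.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Dud} R. M. Dudley, Central limit theorems for empirical measures, \emph{Ann. Probab.} 6 (1978), 899--929.

\bibitem{Kin} K. Kinneberg, Discrete length-volume inequalities and lower volume bounds in metric spaces, arXiv:1410.5692.

\bibitem{LS} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, arXiv:1002.4377.

\bibitem{MM} C. McDiarmid and T. M\"uller, The number of disk graphs, \emph{European J. Combin.} 35 (2014), 413--431.

\bibitem{Sau} L. Sauermann, On the speed of algebraically defined graph classes, \emph{Adv. Math.} 380 (2021), 107593; arXiv:1908.11575.

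\bibitem{VCB} P. K. Vippathalla, J. P. Coon and M.-A. Badiu, On the entropy of a random geometric graph, arXiv:2601.10778.

\bibitem{War} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.} 133 (1968), 167--178.

\end{thebibliography}
\end{document}
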